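\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Generic turbulence without Rokhlin towers]
{Generic turbulence for automorphisms of C*-algebras without Rokhlin towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

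\subjclass[2020]{Primary 46L40; Secondary 46L55, 03E15}
\keywords{Automorphisms, strongly self-absorbing C*-algebras, turbulence}

\begin{abstract}
We give a short proof that the conjugation action
$\Aut(A)\curvearrowright\Aut(A)$ is generically turbulent for every strongly
self-absorbing C*-algebra $A$. This contains the theorem of Kerr, Lupini, and
Phillips for $\cZ$, $\cO_2$, $\cO_\infty$, the UHF algebras of infinite type,
and their tensor products with $\cO_\infty$. The proof uses no Rokhlin or
stability theorem for automorphisms. We also recover, by equally elementary
means, their nonclassification theorem for automorphisms of $\cZ$-stable
C*-algebras.
\end{abstract}

\maketitle

\section{Introduction}

Descriptive set theory measures the difficulty of a classification problem by
the kind of complete invariant that can be assigned to its objects in a Borel
way. An equivalence relation on a Polish space is \emph{classifiable by
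countable structures} if it is the pullback, under a Borel map, of the
isomorphism relation on the countable structures of some countable language.
For orbit equivalence relations, the standard obstruction to such a
classification is Hjorth's notion of turbulence~\cite{Hjo00}.

\begin{definition}
Let a Polish group $G$ act continuously on a Polish space $X$. Given $x\in X$
and open neighbourhoods $U$ of $x$ and $V$ of $1_G$, the \emph{local orbit}
$\cO(x,U,V)$ consists of the endpoints of the finite sequences
$x=x_0,x_1,\dots,x_n$ in $U$ with $x_i\in Vx_{i-1}$ for $i=1,\dots,n$.
\end{definition}

\begin{definition}\label{D-turb}
We call $x$, and also its orbit, \emph{turbulent} if all of the local orbits
$\cO(x,U,V)$ are somewhere dense. The action is \emph{generically turbulent} if
it has a dense orbit, it has a turbulent orbit, and all of its orbits are
meager.
\end{definition}

This is the form of the definition adopted in~\cite{KLP14}. Hjorth's theorem
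\cite[Theorems 3.18 and 3.21]{Hjo00} says that if the action is generically
turbulent, then a Borel assignment of countable structures whose isomorphism
type is constant on orbits has constant isomorphism type on a comeager set.

Generic turbulence of conjugation was proved for measure-preserving
transformations by Foreman and Weiss~\cite{ForWei04}, and for automorphisms of
the hyperfinite $\mathrm{II}_1$ factor by Kerr, Li, and
Pichot~\cite{KerLiPic10}. Kerr, Lupini, and Phillips
\cite[Theorem~3.6]{KLP14} then proved it for $\Aut(A)$, with the point-norm
topology, when $A$ is $\cZ$, $\cO_2$, $\cO_\infty$, a UHF algebra of infinite
type, or such a UHF algebra tensored with $\cO_\infty$. See~\cite{Lup15} for a
survey.

Their proof, the only one known to us, is built on the tensor shift of
$A^{\otimes\Zb}$. To see that the shift has a dense conjugacy class, they invoke
Rokhlin and stability theorems in three separate settings: $\cZ$ \cite{Sat10},
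Kirchberg algebras \cite{Nak00,IzuMat10}, and UHF algebras
\cite{BKRS93,Kis96,HerOcn84}. This density is used for turbulence and, in the
case of $\cZ$, for meagerness as well. Turbulence further requires the
asymptotic innerness of the flip~\cite{DadWin09}.

Here we prove the theorem without any of these results. The algebras listed
above are strongly self-absorbing \cite[1.14]{TomWin07}, and the argument
applies to every strongly self-absorbing C*-algebra
(Theorem~\ref{T-turbulence}). What it needs from the C*-algebra literature is
stated in (F1)--(F4) below.

The scheme of exchanging tensor factors in small steps comes from
\cite{KerLiPic10} and~\cite{KLP14}. As in~\cite{KerLiPic10}, we apply it to the
tensor product of a dense sequence of automorphisms, for which density of the
conjugacy class is immediate. Two choices make this work in the norm topology:
we take the automorphisms to be inner, and we permute three factors rather than
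two. Innerness means that there is only one element to keep almost fixed during
the exchange, namely a unitary $u\otimes u\otimes u$. The unitaries that
approximately implement transpositions almost commute with it automatically. A
$3$-cycle is a commutator of transpositions, and a commutator of unitaries can
be contracted to $1$ by a universal formula, which preserves almost commutation
(Lemma~\ref{L-commutator}).

This use of commutators has a close precedent in Szab\'o's work on uniqueness of
equivariant homomorphisms~\cite{Sza18}. Lemma~\ref{L-commutator} is a form of
his result that equivariantly $\cZ$-stable actions are unitarily regular
\cite[Proposition~2.19]{Sza18}, which he deduces from Jiang's $K_1$-injectivity
theorem~\cite{Jia97}. We prove the case we need directly, working like Jiang in
a dimension drop algebra.

For meagerness we follow \cite{KLP14} in using Rosendal's periodic approximation
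argument \cite[Proposition~18]{Ros09}. The simplification is that for $\cZ$ it
is enough to have approximate periodicity in the trace norm, and functional
calculus provides this.

The proof of generic turbulence occupies Sections~\ref{S-orbit}
and~\ref{S-meager}. Section~\ref{S-stable} is a supplement, which shows that the
application to $\cZ$-stable C*-algebras \cite[Theorem~4.5]{KLP14} needs no
Rokhlin theorem either. The results of \cite{KLP14} on stable C*-algebras and
$\mathrm{II}_1$ factors are independent of these two theorems, and we do not
treat them.

All tensor products are minimal, and $\Nb=\{1,2,\dots\}$. We write $\cU(A)$ for
the unitary group of $A$, $\cU_0(A)$ for its identity component, and
$[x,y]=xy-yx$. Composition of maps is denoted by juxtaposition.

\section{Product automorphisms and a dense turbulent orbit}\label{S-orbit}

In this section we produce an orbit which is both dense and turbulent
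(Lemma~\ref{L-turbulent}).

For the rest of the paper $A$ is a \emph{strongly self-absorbing} C*-algebra.
That is, $A$ is separable and unital, $A\not\cong\Cb$, and the map
$a\mapsto a\otimes1$ is approximately unitarily equivalent to an isomorphism
$A\to A\otimes A$. We use two standard facts.
\begin{itemize}
\item[(F1)] $A$ is simple, $A\cong A^{\otimes n}\cong A^{\otimes\Nb}$ for all
$n\in\Nb$, and the inner automorphisms are dense in $\Aut(A)$
\cite[1.6, 1.11, 1.12]{TomWin07}.
\item[(F2)] $A$ contains a unital copy of the dimension drop algebra
\[
Z_{2,3}=\{f\in C([0,1],M_2\otimes M_3):
f(0)\in M_2\otimes1,\ f(1)\in1\otimes M_3\}.
\]
Indeed, $\cZ$ does \cite{JiaSu99}, and $A\cong A\otimes\cZ$. (For the algebras
listed in the introduction see \cite[1.14(iv)]{TomWin07}; the general case is
\cite[Theorem~3.1]{Win11}.)
\end{itemize}

\begin{notation}
Given an automorphism $\alpha$ of a C*-algebra $B$, a finite set
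$\Omega\subseteq B$, and $\eps>0$, we denote by $U_{\alpha,\Omega,\eps}$ the
open set of all $\beta\in\Aut(B)$ with $\|\beta(a)-\alpha(a)\|<\eps$ for all
$a\in\Omega$.
\end{notation}

The first lemma is a familiar device; compare \cite{Phi12}, \cite{HWZ15}, and
\cite[Lemma~2.3]{KLP14}.

\begin{lemma}\label{L-absorb}
Let $D$ and $E$ be isomorphic to $A$. There are isomorphisms
$\theta_k\colon D\to D\otimes E$ such that
\[
\theta_k(a)\to a\otimes1
\qquad\text{and}\qquad
\theta_k^{-1}(\beta\otimes\gamma)\theta_k\to\beta
\]
for all $a\in D$, $\beta\in\Aut(D)$, and $\gamma\in\Aut(E)$.
\end{lemma}

\begin{proof}
Isomorphisms with the first property exist by the definition of strong
self-absorption. The second property follows, because
$(\beta\otimes\gamma)(\theta_k(a))$ and $\theta_k(\beta(a))$ both converge to
$\beta(a)\otimes1$.
\end{proof}

\begin{lemma}\label{L-dense}
If $(u_n)$ is a dense sequence in $\cU(A)$, then
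$\alpha=\bigotimes_n\Ad(u_n)$ has dense conjugacy class in
$\Aut(A^{\otimes\Nb})$.
\end{lemma}

\begin{proof}
Let $S\subseteq\Aut(A)$ be the set of all $\theta^{-1}\alpha\theta$, where
$\theta\colon A\to A^{\otimes\Nb}$ is an isomorphism. Applying
Lemma~\ref{L-absorb} with $D$ the $n$th tensor factor and $E$ the product of the
others gives $\Ad(u_n)\in\overline S$. So $S$ is dense by (F1), which is the
assertion.
\end{proof}

\begin{lemma}\label{L-commutator}
Let $C$ be a unital C*-algebra, let $z\in C$, and let $(v_k)$ and $(w_k)$ be
sequences in $\cU(C)$ with $[v_k,z]\to0$ and $[w_k,z]\to0$. Then there are
continuous paths $c_k\colon[0,1]\to\cU(C\otimes A)$ such that
\[
c_k(0)=1,\qquad c_k(1)=v_kw_kv_k^*w_k^*\otimes1,\qquad
\sup_{t\in[0,1]}\|[c_k(t),z\otimes1]\|\to0.
\]
\end{lemma}

\begin{proof}
By (F2) we may replace $A$ with $Z_{2,3}$. Let $\lambda\in C(\Tb)$ be the
identity function. We will deform $\lambda\otimes1\in C(\Tb)\otimes Z_{2,3}$
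into two unitaries supported in orthogonal corners.

The space $C(\Tb,\SU(n))$ is the product of $\SU(n)$ and its based loop space.
Since $\pi_j(\SU(n))=0$ for $j\le2$, it is path connected and simply connected.
The same therefore holds for its translate
\[
\Lambda_n=\{f\in\cU(C(\Tb,M_n)):\det f=\lambda^n\}.
\]
Identify $M_6$ with $M_2\otimes M_3$. A path $p\colon[0,1]\to\Lambda_6$ with
$p(0)\in\Lambda_2\otimes1$ and $p(1)\in1\otimes\Lambda_3$ is a unitary in
$C(\Tb)\otimes Z_{2,3}$. Every such unitary is homotopic to $\lambda\otimes1$:
first move the endpoints of the path to $\lambda1$ within $\Lambda_2\otimes1$
and $1\otimes\Lambda_3$, and then contract the resulting loop in $\Lambda_6$.

For a projection $e\in M_6$ whose rank $r$ divides $6$, put
$\ell(e)=\lambda^{6/r}e+1-e$. The set $\Lambda_6\cap(1+C(\Tb,eM_6e))$ is
homeomorphic to $C(\Tb,\SU(r))$, so it is path connected. Writing $e_{ii}$ for
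the diagonal matrix units, we can thus choose for $i=1,2$ a path $p_i$ in
$\Lambda_6$ with
\[
p_i(0)=\ell(e_{ii}\otimes1),\qquad
p_i(\tfrac12)=\ell(e_{ii}\otimes e_{ii}),\qquad
p_i(1)=\ell(1\otimes e_{ii}),
\]
such that $p_i(s)-1$ lies in the corner given by $e_{ii}\otimes1$ for
$s\le\frac12$, and in the corner given by $1\otimes e_{ii}$ for $s\ge\frac12$.
By the previous paragraph there are paths of unitaries $(x_t)$ and $(y_t)$ in
$C(\Tb)\otimes Z_{2,3}$ with $x_0=p_1$, $y_0=p_2$, and
$x_1=y_1=\lambda\otimes1$.

For $v\in\cU(C)$ let $\psi_v\colon C(\Tb)\otimes Z_{2,3}\to C\otimes Z_{2,3}$ be
the homomorphism $f\otimes a\mapsto f(v)\otimes a$. Define
\[
c_k(t)=\psi_{v_k}(x_t)\,\psi_{w_k}(y_t)\,\psi_{v_k}(x_t)^*\,\psi_{w_k}(y_t)^*.
\]
Then $c_k(1)$ is as required. At each $s\in[0,1]$ the elements
$\psi_{v_k}(p_1)-1$ and $\psi_{w_k}(p_2)-1$ lie in orthogonal corners of
$C\otimes M_6$, so they commute and $c_k(0)=1$. Finally, the linear maps
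$x\mapsto[\psi_{v_k}(x),z\otimes1]$ are uniformly bounded and tend to zero on
the elements $\lambda^j\otimes a$, for $j\in\Zb$ and $a\in Z_{2,3}$, whose span
is dense. Hence they tend to zero uniformly on compact sets. The same holds for
$(w_k)$, and the last assertion follows.
\end{proof}

\begin{lemma}\label{L-turbulent}
The conjugation action of $\Aut(A)$ on itself has a dense turbulent orbit.
\end{lemma}

\begin{proof}
We work with $B=A^{\otimes\Nb}\cong A$. Choose a sequence $(u_n)$ in $\cU(A)$
all of whose tails are dense, and put $\alpha=\bigotimes_n\Ad(u_n)$. Its orbit
is dense by Lemma~\ref{L-dense}. We must show that every local orbit
$\cO(\alpha,U,V)$ is somewhere dense. After shrinking $U$ and $V$, we may assume
that
\[
U=U_{\alpha,\Omega,\eps}\qquad\text{and}\qquad V=U_{\id,\Omega,\eps},
\]
where $\Omega$ lies in the unit ball of the product $D\subseteq B$ of the first
$m$ tensor factors. Write $B=D\otimes E$ and $\alpha=\Ad(u)\otimes\alpha'$, with
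$u=u_1\otimes\dots\otimes u_m$.

Put $L=U\cap\overline{\cO(\alpha,U,V)}$. This set is closed in $U$. Since $U$ is
open and conjugation is continuous,
\begin{equation}\label{E-step}
\gamma\in L,\quad g\in V,\quad g\gamma g^{-1}\in U
\qquad\Longrightarrow\qquad g\gamma g^{-1}\in L.
\end{equation}

\emph{Step 1: $L$ contains $\Ad(u)\otimes\gamma$ for every $\gamma\in\Aut(E)$.}
All of these automorphisms lie in $U$, and $\id_D\otimes g\in V$ for all
$g\in\Aut(E)$. So the assertion holds when $\gamma$ is conjugate to $\alpha'$,
and such $\gamma$ are dense by Lemma~\ref{L-dense}.

\smallskip
\emph{Step 2: there is an open neighbourhood $W$ of $\Ad(u)$ in $\Aut(D)$ such
that for each $\beta\in W$ we have $\beta\otimes\eta\in L$ for some
$\eta\in\Aut(E)$.}
Identify $E$ with $D\otimes D\otimes A$, so that $B=D^{\otimes3}\otimes A$, and
put $z=u\otimes u\otimes u\in D^{\otimes3}\subseteq B$. Let $\sigma_1$ and
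$\sigma_2$ be the automorphisms of $D^{\otimes3}$ which exchange the first two
and the last two factors, respectively. Then
\[
\rho=\sigma_1\sigma_2\sigma_1^{-1}\sigma_2^{-1}\otimes\id_A
\]
permutes the three copies of $D$ cyclically. By (F1) there are unitaries
$v_k,w_k\in D^{\otimes3}$ with $\Ad(v_k)\to\sigma_1$ and $\Ad(w_k)\to\sigma_2$.
Since $\sigma_1$ and $\sigma_2$ fix $z$, Lemma~\ref{L-commutator} applies. The
resulting paths $c_k$ in $\cU(B)$ satisfy $\Ad(c_k(1))\to\rho$.

Fix $k$ so large that $\rho\,\Ad(c_k(1))^{-1}\in V$ and
$\|[c_k(t),z]\|<\eps/2$ for all $t$. Sampling $\Ad(c_k(t))$ along a fine
partition of $[0,1]$ and then appending $\rho$, we get automorphisms
$\id=g_0,g_1,\dots,g_r=\rho$ with
\[
g_ig_{i-1}^{-1}\in V\qquad\text{and}\qquad\|g_i(z)-z\|<\eps/2
\qquad(i=1,\dots,r).
\]
As $\Ad(z)$ agrees with $\alpha$ on $\Omega$, it follows that
$g_i\Ad(z)g_i^{-1}=\Ad(g_i(z))\in U$ for all $i$.

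For $\beta\in\Aut(D)$ put
$\widehat\beta=\Ad(u)\otimes\beta\otimes\beta\otimes\id_A$, and define
\[
W=\{\beta\in\Aut(D):g_i\widehat\beta g_i^{-1}\in U\text{ for }i=0,\dots,r\}.
\]
This set is open. It contains $\beta=\Ad(u)$, for which $\widehat\beta=\Ad(z)$.
If $\beta\in W$, then $\widehat\beta\in L$ by Step~1, and $r$ applications of
\eqref{E-step} give $\rho\widehat\beta\rho^{-1}\in L$. This automorphism has the
form $\beta\otimes\eta$.

\smallskip
\emph{Step 3: $L$ has nonempty interior.}
Take $\theta_k\colon D\to D\otimes E=B$ as in Lemma~\ref{L-absorb}, and fix a
term $\theta$ of this sequence with $\|\theta(a)-a\|<\eps/2$ for all
$a\in\Omega\cup\{u\}$. The open set $U\cap\theta W\theta^{-1}$ is nonempty,
since it contains $\Ad(\theta(u))$. We show that it lies in $L$.

Let $\beta\in W$ satisfy $\theta\beta\theta^{-1}\in U$, and choose $\eta$ with
$\beta\otimes\eta\in L$. Put $h_k=\theta\theta_k^{-1}\in\Aut(B)$. For
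$a\in\Omega$ we have $\|h_k(a)-\theta(a)\|=\|a-\theta_k(a)\|\to0$, so
$h_k\in V$ for large $k$. By Lemma~\ref{L-absorb},
\[
h_k(\beta\otimes\eta)h_k^{-1}\to\theta\beta\theta^{-1}\in U.
\]
The terms of this sequence are eventually in $U$, and hence in $L$ by
\eqref{E-step}. Since $L$ is closed in $U$, it contains
$\theta\beta\theta^{-1}$.
\end{proof}

\section{Meager conjugacy classes and the turbulence theorem}\label{S-meager}

It remains to show that all orbits are meager. For this we need two more
standard facts.
\begin{itemize}
\item[(F3)] Either $A$ has a unique tracial state $\tau$, or $A$ is purely
infinite \cite[1.7]{TomWin07}.
\item[(F4)] In a unital purely infinite simple C*-algebra, every unitary in the
identity component is a norm limit of unitaries with finite spectrum
\cite{Phi94,Lin93}.
\end{itemize}

\begin{notation}
For $x\in A$ put $\|x\|_\sharp=\tau(x^*x)^{1/2}$ in the first case of (F3), and
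$\|x\|_\sharp=\|x\|$ in the second. This is a norm, since $A$ is simple. It is
dominated by the operator norm and preserved by every automorphism, and it
satisfies $\|axb\|_\sharp\le\|a\|\,\|x\|_\sharp\,\|b\|$.
\end{notation}

\begin{lemma}\label{L-periodic}
Let $I\subseteq\Nb$ be infinite and let $b\in A$. Then the closed set
\[
N_{I,b}=\{\beta\in\Aut(A):\|\beta^n(b)-b\|_\sharp\ge1\text{ for all }n\in I\}
\]
has empty interior.
\end{lemma}

\begin{proof}
Let $W\subseteq\Aut(A)$ be open and nonempty. By (F1) it contains $\Ad(u)$ for
some unitary $u$. We may assume that $u\in\cU_0(A)$, by the argument of
\cite[1.13]{TomWin07}. Namely, if $\Ad(w_k)$ converges to the flip of
$A\otimes A$, then $(u\otimes1)w_k(u\otimes1)^*w_k^*\to u\otimes u^*$. So
$u'=u\otimes u^*\otimes1$ lies in $\cU_0(A^{\otimes3})$ by
Lemma~\ref{L-commutator} with $z=1$, and Lemma~\ref{L-absorb} lets us replace
$u$ by $\theta_k^{-1}(u')$ for a large $k$.

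Choose $n\in I$ so large that $\Ad(v)\in W$ for every unitary $v$ with
$\|v-u\|\le2\pi/n$. Since
\[
\|\Ad(v)^n(b)-b\|_\sharp\le2\|b\|\,\|v^n-1\|_\sharp,
\]
it suffices to find such $v$ with $\|v^n-1\|_\sharp$ arbitrarily small.

If $A$ is purely infinite, use (F4) to approximate $u$ within $\pi/n$ by a
unitary with finite spectrum, and move each point of the spectrum to a nearest
$n$th root of unity. This gives $v^n=1$.

In the tracial case, define continuous maps $f_j\colon\Tb\to\Tb$ for $j\in\Nb$
by
\[
f_j\big(e^{2\pi i(l+s)/n}\big)=e^{2\pi i(l+s^j)/n}
\qquad(l=0,\dots,n-1,\quad s\in[0,1]).
\]
Then $\|f_j(u)-u\|\le2\pi/n$, and $f_j(\zeta)^n\to1$ for every $\zeta\in\Tb$.
Bounded convergence, for the spectral measure of $u$ with respect to $\tau$,
gives $\|f_j(u)^n-1\|_\sharp\to0$.
\end{proof}

The next proof is Rosendal's argument \cite[Proposition~18]{Ros09}, carried out
in the norm $\|\cdot\|_\sharp$.

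\begin{lemma}\label{L-meager}
All conjugacy classes in $\Aut(A)$ are meager.
\end{lemma}

\begin{proof}
The identity is not isolated in $\Aut(A)$, as one sees from $\Ad(e^{ith})$ for a
noncentral self-adjoint $h$ and small $t$. So its class is meager.

Let $\alpha\ne\id$, and choose $a\in A$ with $\|\alpha(a)-a\|_\sharp=6$. Then
$\|\alpha^{n+1}(a)-\alpha^n(a)\|_\sharp=6$ for all $n$, so the set
\[
I=\{n\in\Nb:\|\alpha^n(a)-a\|_\sharp\ge3\}
\]
is infinite. If $g\in\Aut(A)$ and $\|b-g(a)\|\le1$, then
$g\alpha g^{-1}\in N_{I,b}$. Thus the class of $\alpha$ is covered by the sets
$N_{I,b}$ with $b$ in a countable dense subset of $A$. These are nowhere dense
by Lemma~\ref{L-periodic}.
\end{proof}

With Lemmas~\ref{L-turbulent} and~\ref{L-meager} we have verified every
condition of Definition~\ref{D-turb}.

\begin{theorem}\label{T-turbulence}
For every strongly self-absorbing C*-algebra $A$, the action of $\Aut(A)$ on
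itself by conjugation is generically turbulent. In particular this holds for
$\cZ$, $\cO_2$, $\cO_\infty$, the UHF algebras of infinite type, and their
tensor products with $\cO_\infty$.
\end{theorem}

\section{Ergodic automorphisms and $\cZ$-stable C*-algebras}\label{S-stable}

In \cite{KLP14} the passage from $\cZ$ to $\cZ$-stable algebras uses periodic
approximation in the operator norm, which is obtained there from the density of
the conjugacy class of the shift. We show instead that
$\alpha\mapsto\alpha\otimes\id$ reflects conjugacy on a comeager set. Call
$\alpha\in\Aut(A)$ \emph{ergodic} if it fixes only the scalars.

\begin{lemma}\label{L-ergodic}
The ergodic automorphisms are comeager in $\Aut(A)$.
\end{lemma}

\begin{proof}
For an element $a$ of a C*-algebra, let $K_a$ be the closed set of automorphisms
$\beta$ with $\|\beta^n(a)-a\|\le1$ for all $n\in\Nb$. A nonergodic automorphism
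of $A$ fixes some $x$ with $\dist(x,\Cb1)=6$, and it lies in $K_a$ whenever
$\|a-x\|\le\frac12$. By separability, it suffices to show that
$\dist(a,\Cb1)\le5$ whenever $K_a$ has nonempty interior.

Take $\Ad(u)$ in the interior of $K_a$, and put $z=u\otimes u$. By
Lemma~\ref{L-absorb} there is an isomorphism $\theta\colon A\to A\otimes A$ such
that $b=\theta(a)$ satisfies $\|b-a\otimes1\|\le\frac12$ and $\Ad(z)$ lies in
the interior of $K_b=\theta K_a\theta^{-1}$. Fix $n$ such that
$\Ad(e^{ih/n}z)\in K_b$ for all self-adjoint $h\in A\otimes A$ with
$\|h\|\le\pi$.

Let $(x_k)$ be self-adjoint contractions in $A\otimes A$ with $[x_k,z]\to0$, and
put $h_k=\arccos(x_k)$. Then $[h_k,z]\to0$, so
\[
(e^{\pm ih_k/n}z)^n-e^{\pm ih_k}z^n\to0.
\]
Both $\Ad(e^{\pm ih_k/n}z)^n$ and $\Ad(z)^n$ move $b$ by at most $1$. Hence
$\limsup_k\|[e^{\pm ih_k},b]\|\le2$, and averaging over the two signs gives
$\limsup_k\|[x_k,b]\|\le2$.

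Now let $\varphi$ be the flip of $A\otimes A$, and choose unitaries $w_k$ with
$\Ad(w_k)\to\varphi$. Since $\varphi(z)=z$, the last estimate applies to the
real and imaginary parts of $w_k$, and it yields $\|\varphi(b)-b\|\le4$. Thus
$\|a\otimes1-1\otimes a\|\le5$. Applying $\id\otimes\omega$ for a state $\omega$
gives $\|a-\omega(a)1\|\le5$.
\end{proof}

The next lemma is an analogue of the uniqueness of the ergodic decomposition.

\begin{lemma}\label{L-cancel}
Let $B$ be a nonzero C*-algebra and let $\alpha,\beta\in\Aut(A)$ be ergodic. If
$\alpha\otimes\id_B$ and $\beta\otimes\id_B$ are conjugate in
$\Aut(A\otimes B)$, then $\alpha$ and $\beta$ are conjugate in $\Aut(A)$.
\end{lemma}

\begin{proof}
If $\alpha\otimes\id_B$ fixes $x$, then $\alpha$ fixes each slice
$(\id\otimes f)(x)$ with $f\in B^*$, so these slices are scalars. For any state
$\omega$ on $A$, the element $1\otimes(\omega\otimes\id)(x)$ then has the same
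slices as $x$, and so equals $x$. Thus the fixed point algebra of
$\alpha\otimes\id_B$ is $1\otimes B$, and likewise for $\beta\otimes\id_B$.

Let $\Phi\in\Aut(A\otimes B)$ satisfy
$\Phi(\alpha\otimes\id_B)=(\beta\otimes\id_B)\Phi$. It restricts to an
automorphism $\gamma$ of $1\otimes B\cong B$. Replacing $\Phi$ by
$(\id\otimes\gamma^{-1})\Phi$, we may assume that it fixes $1\otimes B$
pointwise.

Regard $A$ as a unital C*-algebra of operators on a Hilbert space $H$, and let
$\pi$ be an irreducible representation of $B$. The nondegenerate representation
$(\id\otimes\pi)\Phi$ is the product of commuting representations of $A$ and
$B$, and the second of these is $1\otimes\pi$. By irreducibility, the first is
$\psi\otimes1$ for a unital representation $\psi$ of $A$ on $H$. So
$(\id\otimes\pi)\Phi=\psi\otimes\pi$. Comparing the ranges and taking slices
gives $\psi(A)=A$. As $A$ is simple, $\psi\in\Aut(A)$. Finally,
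\[
\psi\alpha\otimes\pi=(\id\otimes\pi)\Phi(\alpha\otimes\id_B)
=(\beta\otimes\pi)\Phi=\beta\psi\otimes\pi,
\]
so $\psi\alpha=\beta\psi$.
\end{proof}

We write $\Inn(B)$ for the group of automorphisms of $B$ implemented by unitary
multipliers.

\begin{theorem}[{\cite[Theorem~4.5]{KLP14}}]
If $B$ is a nonzero separable C*-algebra with $\cZ\otimes B\cong B$, then
conjugacy by $\Aut(B)$ on $\overline{\Inn(B)}$ is not classifiable by countable
structures.
\end{theorem}

\begin{proof}
The map $\alpha\mapsto\alpha\otimes\id_B$ is continuous and preserves conjugacy,
and by (F1) it sends $\Aut(\cZ)$ into $\overline{\Inn(\cZ\otimes B)}$. Suppose
that a classification exists. By Theorem~\ref{T-turbulence} and Hjorth's
theorem, the automorphisms $\alpha\otimes\id_B$ are then mutually conjugate for
$\alpha$ in a comeager subset of $\Aut(\cZ)$. By Lemmas~\ref{L-ergodic}
and~\ref{L-cancel}, $\Aut(\cZ)$ has a comeager conjugacy class. This contradicts
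Lemma~\ref{L-meager}.
\end{proof}

\end{document}
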